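\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{How far the ghost can be given up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free Pais-Uhlenbeck oscillator has positive energies and positive norms when it is quantized as a $\cP\cT$-symmetric theory. Whether this survives an interaction such as $\lambda z^4$ has remained an open question. This paper answers it nonperturbatively for every confining even polynomial potential of degree $2m\geq4$. Under a nonresonance condition on the two frequencies, the interacting theory is exactly free of ghosts below an energy that grows as an inverse power of the coupling ($\lambda^{-1/3}$ in the quartic case). Below this energy the spectrum is real and positive, a $\cC$ operator exists, and time evolution is unitary in a positive inner product. The restriction on the energy cannot be removed. For all frequencies and every $\lambda>0$ there are infinitely many complex eigenvalues, and the asymptotic half-angle of the spectrum is exactly $\pi m/(3m+1)$.
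\end{abstract}

\section{Introduction}
\label{s1}

A {\it ghost} is a state whose norm is negative. Field equations with more than two time derivatives seem to require such states, and the usual testing ground for this difficulty is the fourth-order oscillator of Pais and Uhlenbeck \cite{PU}.

Bender and Mannheim \cite{BM1,BM2} showed that this oscillator can be quantized without ghosts. They took the coordinate $z$ to be imaginary and found that the Hamiltonian is then $\cP\cT$ symmetric with a positive spectrum. For unequal frequencies they calculated the $\cC$ operator \cite{BBJ}, which converts the conserved indefinite inner product into a positive one.

Their calculation is for a quadratic Hamiltonian, and ghosts do harm only when they interact. Smilga \cite{SM} therefore asked whether the Hamiltonian of Bender and Mannheim remains equivalent to a Hermitian one when a quartic term is added. To our knowledge this has not been answered. Special interactions have been built so as to be Hermitian in suitable complex variables \cite{DMUV,RV}, and unitarity has been argued at the level of loop diagrams \cite{MAN}. Holdom found real spectra numerically in other ghost models \cite{HOL1} and has developed an interacting theory in which reality of the spectrum is an assumption \cite{HOL2}. On the other hand, complex energies can appear when levels of opposite norm meet \cite{SS}. The recent results on stable interacting ghosts \cite{DEF,SM2} concern the Dirac-Hermitian realization, in which the energy is unbounded below.

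In this paper we extend the no-ghost theorem to the interacting oscillator, and we determine in what sense it can hold there. It holds exactly at all energies below a cutoff that diverges as a power when the coupling tends to zero. It fails on the full state space for every nonzero coupling, so the answer to Smilga's question is no. Both results are stated precisely in Sec.~\ref{s23}, and they are proved in Secs.~\ref{s3} and \ref{s4}.

\section{Interacting Pais-Uhlenbeck model}
\label{s2}

Let $W\geq0$ be an even polynomial of degree $2m\geq4$, let $\omega_1\geq\omega_2>0$, and put $a=\omega_1^2+\omega_2^2$. The model is defined by the action
\begin{equation}
\int dt\left[\half\ddot z^2-\half a\dot z^2+\half\omega_1^2\omega_2^2z^2-\lambda W(-iz)\right],\qquad\lambda\geq0 .
\end{equation}
(The overall constant $\gamma$ of Ref.~\cite{BM2} has been scaled away.) With $y=-iz$ as in Ref.~\cite{BM2}, and with $p=-i\partial_x$, $q=-i\partial_y$, the Hamiltonian on $L^2(\mathbb R^2)$ is
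\begin{equation}
H=\half p^2-iqx+\half ax^2+V(y),\qquad V(y)=\half\omega_1^2\omega_2^2y^2+\lambda W(y)=\sum_{j=0}^mv_jy^{2j}.
\label{H}
\end{equation}
We write $H_0$ for $H$ at $\lambda=0$. The parity $\cP$ reflects $x$ only. We let $R$ reflect both $x$ and $y$, so that $\cP\cT$ is $R$ followed by complex conjugation. Below, $c$ and $C$ are positive constants that may change from line to line.

\subsection{Definition of the Hamiltonian}

We define $H$ through its Euclidean path integral (compare Refs.~\cite{HH,AGM}). Let $B_s$ be Brownian motion, $X_s=x+B_s$, $Y_s=y+\int_0^sX$, and $U=\half ax^2+V(y)$. Then
\begin{equation}
(e^{-tH}f)(x,y)=\EE\left[e^{-\int_0^tU(X_s,Y_s)\,ds}f(X_t,Y_t)\right].
\label{FK}
\end{equation}
If $U$ is omitted, this operator has Kolmogorov's kernel
\begin{equation}
k_t(x,y;x',y')=\frac{\sqrt3}{\pi t^2}\exp\left[-\frac{(x'-x)^2}{2t}-\frac6{t^3}\Big(y'-y-\half t(x+x')\Big)^2\right],
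\label{kol}
\end{equation}
which integrates to $1$ in either pair of variables. Thus (\ref{FK}) is a contraction semigroup, and by It\^o's formula $H$ acts as (\ref{H}) on Schwartz functions. The semigroup commutes with $R$ and $\cP\cT$, and reversing the paths gives $H^\dagger=\cP H\cP$. The conserved indefinite inner product is therefore $\langle u,\cP v\rangle$.

By (\ref{kol}) and Jensen's inequality in $s$, the squared Hilbert-Schmidt norm of $e^{-tH}$ is at most $Ct^{-2}\int e^{-tU}dx\,dy\leq Ct^{-3}$. The trace norm obeys the same bound by the semigroup property. Hence the spectrum consists of eigenvalues $E_j$ with $\re E_j\to\infty$. We count them with algebraic multiplicity and label them by the eigenvalue $\epsilon_j=\pm1$ of $R$. The theorems of Weyl and Lidskii \cite{TI} give
\begin{equation}
\sum_je^{-t\re E_j}\leq Ct^{-3},\qquad Z(t)\equiv4\operatorname{Tr}(Re^{-tH})=4\sum_j\epsilon_je^{-tE_j}\qquad(t>0).
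\label{trace}
\end{equation}

\subsection{Free model}
\label{s22}

For $\omega_1>\omega_2$ the known solution \cite{BM1,SM,SS} can be written as follows. With $j'=3-j$, define
\begin{align}
\psi_0&\propto\exp\left[-\half(\omega_1+\omega_2)(x^2+\omega_1\omega_2y^2)-\omega_1\omega_2xy\right],\nonumber\\
A_j^\pm&=\left[2\omega_j(\omega_1^2-\omega_2^2)\right]^{-1/2}\left[\omega_j\partial_x-\omega_j\omega_{j'}^2y\mp(\omega_j^2x-\partial_y)\right].
\end{align}
Then $A_j^-\psi_0=0$, $[H_0,A_j^\pm]=\pm\omega_jA_j^\pm$, and $A_j^+=\cP(A_j^-)^\dagger\cP$. The only nonzero commutators among the $A$'s are $[A_j^-,A_j^+]=(-1)^j$. The states $\psi_n=(A_1^+)^{n_1}(A_2^+)^{n_2}\psi_0/\sqrt{n_1!\,n_2!}$ therefore satisfy
\begin{equation}
E_n^0=(n_1+\half)\omega_1+(n_2+\half)\omega_2,\quad
\langle\psi_n,\cP\psi_{n'}\rangle=(-1)^{n_1}\delta_{nn'},\quad R\psi_n=(-1)^{|n|}\psi_n,
\label{free}
\end{equation}
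where $H_0\psi_n=E_n^0\psi_n$ and $|n|=n_1+n_2$. The free $\cC$ operator is $\cC\psi_n=(-1)^{n_1}\psi_n$.

The $\psi_n$ with $|n|\leq K$ span the space $\cV_K$ of polynomials of degree at most $K$ multiplied by $\psi_0$. In particular, the $\psi_n$ are complete. The space $\cV_K$ also has an orthonormal basis of Hermite functions associated with the Gaussian $\psi_0$, and each set of ladder operators is a linear combination of the other. A ladder operator has norm $O(\sqrt{k+1})$ on $\cV_k$ whichever of the two bases is declared orthonormal. It follows that
\begin{equation}
\|\psi_n\|\leq C^{|n|+1},\qquad\|\Pi_Ku\|\leq C^{K+1}\max_{|n|\leq K}|\langle u,\psi_n\rangle|,
\label{basis}
\end{equation}
where $\Pi_K$ is the orthogonal projection onto $\cV_K$.

\subsection{Statement of results}
\label{s23}

Two free states have the same $R$ and norms of opposite sign when $n_1-n_1'$ and $n_2-n_2'$ are both odd. Let $\Delta(\Lambda)$ be the smallest value of $|E_n^0-E_{n'}^0|$ among such pairs with $E_n^0,E_{n'}^0\leq4\Lambda$. We prove two statements:

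\begin{itemize}
\item[(I)] {\it No ghosts below a cutoff.} Let $\omega_1>\omega_2$. There is a constant $c_0>0$, depending only on $\omega_1$, $\omega_2$, and $W$, with the following property. If $\Lambda\geq1+\omega_1+\omega_2$ and
\begin{equation}
0\leq\lambda\leq c_0\min\left\{\Lambda^{-3(m-1)},\ \Delta(\Lambda)\Lambda^{-m}\right\},
\label{cond}
\end{equation}
then every eigenvalue of $H$ with $\re E\leq\Lambda$ is real and positive and has no Jordan block. On the span of the corresponding eigenfunctions there is an operator $\cC$ satisfying $\cC^2=1$, $[\cC,\cP\cT]=0$, and $[\cC,H]=0$. The inner product $\langle u,\cP\cC v\rangle$ is positive definite on this span, and $e^{-iHt}$ is unitary with respect to it.

\item[(II)] {\it The cutoff cannot be removed.} For all $\omega_1\geq\omega_2>0$ and all $\lambda>0$,
\begin{equation}
\limsup_{j\to\infty}|\arg E_j|=\Theta\equiv\frac{\pi m}{3m+1}.
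\label{angle}
\end{equation}
In particular, infinitely many eigenvalues are nonreal, and no positive inner product on the span of all the eigenfunctions makes $e^{-iHt}$ unitary.
\end{itemize}

At $\lambda=0$ every $\Lambda$ is allowed in (I), and we recover the theorem of Bender and Mannheim. If $\omega_1/\omega_2$ is rational but not a ratio of two odd integers, then $\Delta\geq c$. If it is badly approximable (for example, $\sqrt2$), then $\Delta\geq c/\Lambda$. In both cases (I) holds for small $\lambda$ with
\begin{equation}
\Lambda=c\,\lambda^{-1/(3m-3)}.
\end{equation}
For almost every ratio, $\Delta\geq c_\varepsilon\Lambda^{-1-\varepsilon}$ for each $\varepsilon>0$. This gives the same cutoff for $m\geq3$ and any exponent below $1/3$ for $m=2$.

\section{Interacting model as a $\cP\cT$ quantum theory}
\label{s3}

We now prove (I). The case $\lambda=0$ is Sec.~\ref{s22}, so let $\lambda>0$. Constants in this section do not depend on $\lambda$ or $\Lambda$, and $c_0$ is chosen last. The final step is Krein's argument that levels of equal signature cannot become complex, which was applied to $\cP\cT$-symmetric operators in Refs.~\cite{CGS1,CGS2}. The main task is to locate the spectrum uniformly in $\Lambda$, given that $H_0$ is not normal and that $W$ is unbounded.

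\subsection{Two short-time estimates}

Let $t\leq1$ and $I=\half\int_0^t(aX^2+\omega_1^2\omega_2^2Y^2)\,ds$. Since $\dot Y=X$,
\[
\sup_sY_s^2\leq t^{-1}\int_0^tY^2+2\int_0^t|XY|\leq CI/t .
\]
Hence $e^{-I}\int_0^tW(Y)\leq Ct\,e^{-I}(1+I/t)^m\leq Ct^{1-m}$ on every path. By (\ref{FK}),
\begin{equation}
\|e^{-tH(\lambda)}-e^{-tH(\lambda')}\|\leq C|\lambda-\lambda'|\,t^{1-m}\qquad(\lambda,\lambda'\geq0).
\label{est1}
\end{equation}
A Laplace transform in $t$ shows that the resolvent is norm continuous in $\lambda\geq0$.

Next, let $D$ be any of $x$, $y$, $\partial_x$, $\partial_y$. We claim that
\begin{equation}
(De^{-tH_0}f)(x,y)=\EE\left[\Xi\,e^{-I}f(X_t,Y_t)\right]\quad\text{with}\quad\EE\left[\Xi^2e^{-2I}\right]\leq Ct^{-3}.
\label{bis}
\end{equation}
For $\Xi=x$ or $y$ this follows from $|y|\leq C\sqrt{I/t}$ and $|x|\leq\sup|B_s|+C\sqrt{I/t}$. For the derivatives we use Bismut's device \cite{BIS}. We move the starting point by adding to $Y$ a small multiple of the cubic polynomial $g$ with $g(t)=\dot g(t)=0$ and $(g(0),\dot g(0))=(0,1)$ or $(1,0)$. The Cameron-Martin formula gives
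\[
\Xi=-\int_0^t\ddot g\,dB-\int_0^t(aX\dot g+\omega_1^2\omega_2^2Yg)\,ds .
\]
The first term has variance at most $Ct^{-3}$, and the second is bounded by $C\sqrt{I/t}$. This proves (\ref{bis}).

The Cauchy-Schwarz inequality now gives $\|De^{-tH_0}\|\leq Ct^{-3/2}$. The Hermite expansion gives $\|(1-\Pi_K)u\|\leq CK^{-1/2}\sum_D\|Du\|$. Conjugating these bounds on $e^{-tH_0}$ and $e^{-tH}$ with $\cP$, we obtain
\begin{equation}
\|(1-\Pi_K)e^{-tH^\dagger}\|\leq C\left(K^{-1/2}t^{-3/2}+\lambda t^{1-m}\right).
\label{est2}
\end{equation}

\subsection{Location of the eigenvalues}

Let $E$ be an eigenvalue in the sector $R=\epsilon$ with $\re E\leq2\Lambda$. Choose $u$ with $H^\dagger u=\bar Eu$, $Ru=\epsilon u$, and $\|u\|=1$. Apply (\ref{est2}) to $u=e^{t\bar E}e^{-tH^\dagger}u$ with $t=1/\Lambda$ and $K=\lceil C_1\Lambda^3\rceil\geq2m$. If $C_1$ is large and $c_0$ is small, then
\begin{equation}
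\|\Pi_Ku\|\geq\half.
\label{low}
\end{equation}

Because $y$ is linear in the $A_j^\pm$, we have $W\psi_n=\sum_{n'}W_{n'n}\psi_{n'}$, where $|n'|\leq|n|+2m$ and $\sum_{n'}|W_{n'n}|\leq C_2(1+|n|)^m$. The numbers $u_n=\langle u,\psi_n\rangle$ vanish unless $(-1)^{|n|}=\epsilon$, and they obey the exact recursion
\begin{equation}
(E-E_n^0)u_n=\lambda\sum_{n'}W_{n'n}u_{n'}.
\label{rec}
\end{equation}
Suppose that $|E-E_n^0|\geq MC_2\lambda(1+|n|)^m$ for every $n$ in this sector with $|n|\leq2K$, where $M>1$. Starting from any $|n|\leq K$ we can iterate (\ref{rec}) $\lfloor K/2m\rfloor\geq K/4m$ times, gaining a factor $1/M$ each time. Then (\ref{basis}) yields $\|\Pi_Ku\|\leq M^{-K/4m}C^K$. This contradicts (\ref{low}) once $M$ is a sufficiently large constant.

Thus $|E-E_n^0|<MC_2\lambda(1+|n|)^m$ for some $n$ in the sector with $|n|\leq2K$. By (\ref{cond}), $\lambda K^{m-1}\leq Cc_0$, so this distance is less than $\half E_n^0$ for small $c_0$. Consequently $\re E>0$ and
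\begin{equation}
E_n^0\leq4\Lambda,\qquad|E-E_n^0|<\varrho\equiv C_3\lambda\Lambda^m.
\label{disc}
\end{equation}
The same conclusion, with the same $\varrho$, holds for every coupling in $[0,\lambda]$.

\subsection{The $\cC$ operator}

In the sector $R=\epsilon$, draw closed discs of radius $\varrho$ about the free levels $E_n^0\leq4\Lambda$. For small $c_0$ we have $2\varrho<\Delta$, so all the levels in one connected component of their union have the same sign $(-1)^{n_1}$. There are $O(\Lambda^2)$ discs, so a component has diameter at most $C\Lambda^2\varrho\leq Cc_0\Lambda^{5-2m}<\Lambda$. A component that meets $\re E\leq\Lambda$ therefore lies in $\re E<2\Lambda$. By (\ref{disc}), no eigenvalue of the sector touches its boundary as the coupling increases from $0$ to $\lambda$.

The Riesz projection $P$ of such a component is then continuous in the coupling. The component is symmetric about the real axis, so $P^\dagger=\cP P\cP$, and hence $\langle u,\cP v\rangle$ is nondegenerate on the range of $P$. This form is definite at zero coupling by (\ref{free}), so it remains definite. On the finite-dimensional range of $P$, $H$ is Hermitian with respect to a definite form. It is therefore diagonalizable with real eigenvalues.

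We define $\cC=\pm1$ on the range of each $P$ according to the sign of the form. These ranges are mutually $\cP$-orthogonal and invariant under $H$ and $\cP\cT$. This proves (I).

\section{Broken $\cP\cT$ symmetry at high energy}
\label{s4}

We now prove (II). The coupling $\lambda>0$ is fixed, and constants may depend on it. Put
\begin{equation}
\kappa=3m+1,\qquad\varphi_*=\frac\pi2-\Theta=\frac{(m+1)\pi}{2\kappa}.
\end{equation}
A complex dilation shows that the angle in (\ref{angle}) is at most $\Theta$. If it were smaller, $Z(t)$ would be analytic and polynomially bounded in a sector wider than $|\arg t|<\varphi_*$. We will show that an instanton makes this impossible.

\subsection{Upper bound on the angle}

For $t,\sigma>0$, the dilation $x\to(\sigma t)^{1/2}x$, $y\to(\sigma t^3)^{1/2}y$ transforms $tH$ unitarily into $L_1+L_2$, where
\[
L_1=-\frac1{2\sigma}\partial_x^2-x\partial_y,\qquad L_2=\half a\sigma t^2x^2+\sum_jv_jt^{3j+1}\sigma^jy^{2j}.
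\]
As in Ref.~\cite{SIM}, we continue the parameters into the complex domain
\[
|\arg\sigma|<\pi/2,\qquad|\arg\sigma+2\arg t|<\pi/2,\qquad|m\arg\sigma+\kappa\arg t|<\pi/2,
\]
which is convex in $(\log t,\log\sigma)$. Here $\re L_2$ is locally uniformly bounded below. Also, $e^{-sL_1}$ is a contraction, because in Fourier space it is a shear followed by a Gaussian multiplier of modulus at most $1$.

The products $(e^{-L_1/n}e^{-L_2/n})^n$ are thus analytic and locally uniformly bounded. For real parameters they converge strongly, since they replace the integral in (\ref{FK}) by a Riemann sum. By Vitali's theorem they converge weakly on the whole domain to an analytic family $T(t,\sigma)$. This family is compact for real parameters and hence everywhere.

By analytic Fredholm theory, the set on which $1-e^{tE_j}T(t,\sigma)$ is not invertible is an analytic set. It contains all real points, so it is the whole domain. Therefore $|e^{-tE_j}|\leq\|T(t,\sigma)\|$ for all $j$. For $|\varphi|<\varphi_*$ the point $t=e^{i\varphi}$, $\sigma=e^{-i\kappa\varphi/(m+1)}$ lies in the domain. Thus $\re(e^{i\varphi}E_j)$ is bounded below, and $\limsup|\arg E_j|\leq\Theta$.

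\subsection{Two continuations of the path integral}
\label{s42}

Consider real functions with $\xi(\tau+1)=-\xi(\tau)$. From now on, integrals of such functions run over $[0,1]$. Let $\cH_1$ and $\cH_2$ be the Hilbert spaces with norms $\|\xi\|_1^2=\int\xi'^2$ and $\|\xi\|_2^2=\int\xi''^2$, so that $\sup|\xi|\leq\|\xi\|_1\leq\|\xi\|_2$. Let $e_1,e_2,e_3,\ldots$ be $\cos\pi\tau,\sin\pi\tau,\cos3\pi\tau,\ldots$, normalized in $\cH_2$. They are also orthogonal in $\cH_1$, and $\|e_j\|_1\leq1/j$.

The trace in (\ref{trace}) is the integral of the kernel of (\ref{FK}) over the points $(x,y;-x,-y)$. The integral of $k_t$ over these points is $1/4$, and the paths that contribute are antiperiodic with Gaussian action $\half\int\ddot Y^2$. Setting $Y_{t\tau}=t^{3/2}\xi(\tau)$ gives
\begin{equation}
Z(t)=\EE\,e^{-A_t(\xi)},\qquad A_t(\xi)=\half at^2\int\xi'^2+\sum_jv_jt^{3j+1}\int\xi^{2j},
\label{Z}
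\end{equation}
where $\xi=\sum\xi_je_j\in\cH_1$ and the $\xi_j$ are independent standard Gaussians.

For small $|t|$ the expectation in (\ref{Z}) converges on each ray $\arg t=2\pi l/\kappa$ with $l=0,1$. We call it $Z_l(t)$, so that $Z_0=Z$. We will show that {\it for each $\varepsilon>0$, $Z_l$ continues to a bounded analytic function on}
\begin{equation}
|\arg t-2\pi l/\kappa|\leq\varphi_*-\varepsilon,\qquad0<|t|<t_0(\varepsilon).
\label{sector}
\end{equation}

One cannot rotate the contours of infinitely many Gaussian variables at once. We therefore rotate a finite number that depends on the path, by a decomposition in the spirit of Nelson's stability bound \cite{NEL}. Fix $N\geq1$ and $L>0$, and write $\xi_{>d}=\sum_{j>d}\xi_je_j$. Partition the probability space into the events
\[
\Omega_N=\{\|\xi_{>N}\|_1\leq L\},\qquad\Omega_d=\{\|\xi_{>d}\|_1\leq L<\|\xi_{>d-1}\|_1\}\quad(d>N).
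\]
On $\Omega_N$ the variables $\xi_1,\ldots,\xi_N$ are unconstrained, and we multiply them by $e^{-i\theta}$. On $\Omega_d$ we do the same to $\xi_1,\ldots,\xi_{d-1}$. For fixed $\xi_{>d}$, the variable $\xi_d$ ranges over two half-lines $\pm(r+s)$, $s>0$, and we replace these by $\pm(r+e^{-i\theta}s)$. In each case the deformed path is $e^{-i\theta}u+w$, where $u$ and $w$ are real, $\|u\|_1^2\leq\sum_{j\leq d}\xi_j^2$, and $\|w\|_1\leq L$. Here the $\xi_j$ are the undeformed coordinates.

Let $(\theta,\arg t)$ range over a compact subset of
\begin{equation}
|\theta|<\pi/4,\qquad|\kappa\arg t-2\pi l-2m\theta|<\pi/2 .
\label{range}
\end{equation}
Then $\re(t^\kappa e^{-2im\theta})\geq c|t|^\kappa$. For $|t|\leq1$ we also have $|t|^{3j+1}\leq|t|^{j\kappa/m}$ when $j\leq m$. Young's inequality therefore gives
\[
\re A_t(e^{-i\theta}u+w)\geq-a|t|^2\sum_{j\leq d}\xi_j^2-C\left(1+|t|^2L^2+|t|^\kappa L^{2m}\right).
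\]
The deformed Gaussian weight has modulus at most $(2\pi)^{-d/2}\exp(-\half\cos2\theta\sum_{j\leq d}\xi_j^2)$. For $|t|<t_0$, with $t_0$ independent of $N$ and $L$, half of this exponent absorbs the first term above.

For independent centered Gaussians of bounded variance and small $c$, we have $\EE\exp(cd^2\sum_{j\geq d}\xi_j^2/j^2)\leq C^d$. Applying Chebyshev's inequality to the condition $\|\xi_{>d-1}\|_1>L$, we find that the contribution of $\Omega_d$ for $d>N$ has modulus at most
\begin{equation}
C^d\exp\left[-cd^2L^2+C\left(1+|t|^2L^2+|t|^\kappa L^{2m}\right)\right].
\label{term}
\end{equation}
The contribution of $\Omega_N$ obeys the same bound without $-cd^2L^2$.

Each term is analytic in $t$, and by Cauchy's theorem in finite dimensions it is independent of $\theta$ in the range (\ref{range}). The sum converges uniformly. On the ray $\arg t=2\pi l/\kappa$ we may take $\theta=0$, so the sum equals $Z_l$ for all $N$ and $L$. The choice $\theta=(\kappa\arg t-2\pi l)/(2m+2)$ covers the sector (\ref{sector}), as required.

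\subsection{The instanton}
\label{s43}

The difference $Z_0-Z_1$ will be governed by the functional
\begin{equation}
S(\eta)=\half\|\eta\|_2^2-\frac1{2m}\int\eta^{2m}
\end{equation}
on $\cH_2$. Its critical points are the antiperiodic solutions of $\eta''''=\eta^{2m-1}$, and at these $S=\frac{m-1}{2m}\|\eta\|_2^2$. A nonzero solution is obtained by maximizing $\int\eta^{2m}$ on the unit sphere and rescaling. We need to know that {\it the least action $S_*>0$ of a nonzero solution is attained only on the translates of one even function $\eta_*$, that $\int\eta_*\cos\pi\tau>0$, and that the kernel of the Hessian $S''(\eta_*)$ is spanned by $\eta_*'$.}

We use a comparison argument familiar for fourth-order equations \cite{VDB}. Suppose that $\beta''''=Q\beta$ with $Q\geq0$, that $\beta(0)=\beta'(0)=0$, and that one of $\beta''(0)$, $\beta'''(0)$ vanishes. Repeated integration shows that either $\beta\equiv0$ or $|\beta|$ grows at least quadratically as $\tau\to\infty$.

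The difference of two solutions of $\eta''''=\eta^{2m-1}$ satisfies such an equation. Comparing $\eta(\tau_0+\tau)$ with $\eta(\tau_0-\tau)$ shows that a periodic solution is even about every zero $\tau_0$ of $\eta'$. Two periodic solutions with the same maximum value at $\tau=0$ therefore have the same $\eta$, $\eta'$, and $\eta'''$ there, and so they coincide.

The equation is invariant under $\eta\to\mu^\alpha\eta(\mu\tau)$ with $\alpha=2/(m-1)$. Hence all nonzero antiperiodic solutions are translates of rescalings of a single solution, with $\mu$ an odd multiple of half its minimal period. The action is proportional to $\mu^{2\alpha+4}$, so it is least exactly when the minimal period of the rescaled solution is $2$. Let $\eta_*$ be this solution, with its maximum at $0$. A zero of $\eta_*'$ in $(0,1)$ would produce a shorter period. Thus $\eta_*$ decreases on $(0,1)$, and $\int\eta_*\cos\pi\tau=-\pi^{-1}\int\eta_*'\sin\pi\tau>0$.

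Finally, let $v$ be an antiperiodic solution of $v''''=(2m-1)\eta_*^{2m-2}v$. This equation also has the odd solution $\eta_*'$ and the even solution $\tau\eta_*'+\alpha\eta_*$. We have $\eta_*''(0)\neq0$, since otherwise $\eta_*$ would increase without bound. Subtract from the odd part of $v$ the multiple of $\eta_*'$ that cancels its slope at $0$. Subtract from the even part the multiple of $\tau\eta_*'+\alpha\eta_*$ that cancels its value at $0$. Both remainders grow at most linearly, so both vanish. Since $\tau\eta_*'$ is unbounded, $v$ is a multiple of $\eta_*'$.

\subsection{Laplace's method with a complex perturbation}
\label{s44}

We need a variant of the Gaussian Laplace method \cite{ER} in which the perturbation is complex and need not be of order $h$. In this subsection $\cH_2\subset\cH_1$ may be any real Hilbert spaces with a Hilbert-Schmidt embedding, and $\xi\in\cH_1$ is the standard Gaussian of $\cH_2$.

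{\it Let $G$, $G_h$, and $J$ be bounded and holomorphic on a complex $\cH_1$-ball about $v_*\in\cH_2$, with $J(v_*)\neq0$ and $G_h\to G$ uniformly as $h\to0^+$. Suppose that $\Phi(v)=\half\|v\|_2^2+G(v)$ has a critical point at $v_*$ with a real value and a real positive-definite Hessian. If $\chi$ is a smooth cutoff on $\cH_1$ that equals $1$ near $v_*$ and has sufficiently small support, then}
\begin{equation}
\left|\EE\left[(\chi Je^{-G_h/h})(\sqrt h\,\xi)\right]\right|=e^{-[\Phi(v_*)+o(1)]/h}.
\label{lap}
\end{equation}

To prove this, we make a Cameron-Martin translation and subtract a constant, so that $v_*=0$, $G(0)=0$, and $G'(0)=0$. The form $G''(0)$ is trace class on $\cH_2$, and $1+G''(0)>0$. Hence for small $\varepsilon>0$ the form $Q(v)=\half G''(0)(v,v)-\varepsilon\|v\|_1^2$ satisfies $\EE e^{-Q(\xi)}<\infty$. We choose the support of $\chi$ so small that, on a slightly larger complex ball and for small $h$, both $G''$ and $G_h''$ are within $\varepsilon$ of $G''(0)$ as forms on $\cH_1$.

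Let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the inner product of $\cH_2$. By the contraction principle, $\half\langle v,v\rangle+G_h(v)$ has a complex critical point $v_h\to0$, with critical value $\Phi_h\to0$. The functional $\langle v_h,\cdot\rangle=-G_h'(v_h)$ tends to zero in the dual of $\cH_1$. For $0\leq s\leq1$ and $v=\sqrt h\,\xi$, put
\[
F_s(v)=J(v+sv_h)\exp\left\{-\left[s\langle v_h,v\rangle+\half s^2\langle v_h,v_h\rangle+G_h(v+sv_h)\right]/h\right\}.
\]
Gaussian integration by parts gives
\[
\frac d{ds}\,\EE[\chi F_s]=-\EE[(\partial_{v_h}\chi)F_s].
\]
The derivative of $\chi$ is supported away from $0$. There the real part of the bracket in $F_s$ is at least $Q(v)+c$ for small $h$. Thus $\EE[\chi F_0]=\EE[\chi F_1]+O(e^{-c/h})$.

At $s=1$ the bracket is $\Phi_h$ plus the second-order Taylor remainder of $G_h$ about $v_h$. This remainder, divided by $h$, has real part at least $Q(\xi)$ and tends to $\half G''(0)(\xi,\xi)$. By dominated convergence,
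\[
\EE[\chi F_1]=e^{-\Phi_h/h}\left[J(0)\,\EE e^{-G''(0)(\xi,\xi)/2}+o(1)\right].
\]
The constant in brackets is nonzero and $\Phi_h\to0$, so (\ref{lap}) follows.

\subsection{Difference of the two continuations}

On the ray $\arg t=\pi/\kappa$, which lies in both sectors (\ref{sector}), define $h>0$ by $h^{m-1}=2mv_m|t|^\kappa$. We will show that
\begin{equation}
|Z_0(t)-Z_1(t)|=e^{-[S_*+o(1)]/h}\qquad(t\to0).
\label{jump}
\end{equation}
This is an instanton estimate of Lipatov's type \cite{LIP,SPE}. With $\eta=\sqrt h\,\xi$ we have
\[
hA_t(\xi)=-\frac1{2m}\int\eta^{2m}+\rho_h(\eta).
\]
Here $\rho_h$ is a linear combination of $\int\eta'^2$ and of the $\int\eta^{2j}$ with $j<m$. Its coefficients are $O(|t|^2)$ and $O(|t|^{4(m-j)/(m-1)})$, and so they all tend to zero.

We use the representation of Sec.~\ref{s42} with $L=\delta/\sqrt h$ and $\theta=\pm\pi/(2m+2)$. We first fix $\delta\leq1$ small, depending only on $m$, and then take $N$ even and large. By (\ref{term}), the terms with $d>N$ sum to $O(e^{-(S_*+1)/h})$. In the remaining term write $\eta=r\nu+w$, where $\nu$ is a unit vector of $\cH_2$ in the span of $e_1,\ldots,e_N$ and $w=\sqrt h\,\xi_{>N}$. Up to the error just mentioned,
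\begin{equation}
Z_0-Z_1=(2\pi h)^{-N/2}\,\EE\left[1_{\|w\|_1\leq\delta}\int d\nu\int_\Gamma dr\,r^{N-1}e^{-[f(r)+\rho_h(r\nu+w)]/h}\right],
\label{diff}
\end{equation}
where $f(r)=\half r^2-\frac1{2m}\int(r\nu+w)^{2m}$. The contour $\Gamma$ comes in along $\arg r=\pi/(2m+2)$ and goes out along $\arg r=-\pi/(2m+2)$.

We begin with the radial integral. Let $r_\nu=(\int\nu^{2m})^{-1/(2m-2)}\geq1$. By H\"older's inequality, $r_\nu^{-2}f(r_\nu\zeta)$ differs from $f_0(\zeta)=\half\zeta^2-\zeta^{2m}/2m$ by a real polynomial of degree less than $2m$. The coefficients of this polynomial are $O(\delta)$, {\it uniformly in $N$ and $\nu$}. For small $\delta$, therefore, $f$ has exactly one critical point $r_0(\nu,w)$ with $r_0/r_\nu$ in a fixed neighborhood of $1$. It is real and analytic in $(\nu,w)$, with $r_0/r_\nu=1+O(\delta)$, $f(r_0)>0$, and $f''(r_0)<0$.

Let $\zeta(s)$ be the steepest-ascent curve of $f_0$ through $\zeta(0)=1$, parametrized by arc length. It is given by $|\zeta|^{2m-2}=m\sin2\vartheta/\sin2m\vartheta$ with $\vartheta=\arg\zeta\in(-\pi/2m,\pi/2m)$. On this curve $f_0$ is real, and $f_0(\zeta(s))-f_0(1)\geq c(s^2+s^{2m})$. Its ends lie in the same sectors of decay as those of $\Gamma$, so we may deform $\Gamma$ to $r=r_0\zeta(s)$. The difference between $r_\nu^{-2}[f(r_0\zeta)-f(r_0)]$ and $f_0(\zeta)-f_0(1)$ is a polynomial with $O(\delta)$ coefficients and a double zero at $\zeta=1$. Hence, for small $\delta$,
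\begin{equation}
\re f(r_0\zeta(s))\geq f(r_0)+c(s^2+s^{2m}).
\label{asc}
\end{equation}

Next we minimize
\[
F(\nu,w)=f(r_0)+\half\|w\|_2^2=S(r_0\nu+w)
\]
over $\|w\|_1\leq\delta$. The minimum exists because $\cH_2$ is compactly embedded in $\cH_1$. For large $N$, the decomposition $\eta_*=r\nu+w$ has $\|w\|_1<\delta$, $f'(r)=0$, and $r/r_\nu$ close to $1$, the last because $\|\eta_*\|_2^2=\int\eta_*^{2m}$. Thus $r=r_0$, and $\min F\leq S_*$. On the boundary $\|w\|_1=\delta$ we have $F\geq\half N^2\delta^2>S_*$, so every minimizer is interior. At a minimizer $S$ is stationary in $r$, $\nu$, and $w$. By Sec.~\ref{s43}, $\min F=S_*$, and the minimizers are exactly the translates of $\eta_*$. The Hessian of $F$ there is nonnegative. It is the Schur complement of $S''$ with respect to $r$, so its only null direction is the translation.

Since $N$ is even, translations in $\tau$ preserve the integrand and the measure in (\ref{diff}), and they rotate $(\nu_1,\nu_2)$. We may therefore restrict $\nu$ to $\nu_2=0$, $\nu_1>0$, with Jacobian $2\pi\nu_1$. Because $\int\eta_*\cos\pi\tau>0$, this slice contains exactly one minimizer and is transverse to the translations there.

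Outside any neighborhood of this minimizer and of $s=0$, the contribution to (\ref{diff}) is $O(e^{-(S_*+c)/h})$. This follows from (\ref{asc}), the bound $|\rho_h|\leq o(1)(1+s^{2m})$, and the Gaussian large-deviation upper bound \cite{DS}. (That bound states that $\limsup h\log\EE[1_{\cal F}e^{-g/h}]\leq-\inf_{\cal F}(g+\half\|w\|_2^2)$ for a closed set ${\cal F}$ and a bounded continuous function $g$.)

Inside the neighborhood the total phase is
\[
\Phi=F(\nu,w)+\half|f''(r_0)|\,r_0^2s^2+O(s^3),
\]
because $\zeta'(0)^2=-1$. It has a critical point with value $S_*$ and a real positive-definite Hessian. We treat $s$ and the local coordinates of $\nu$ as additional Gaussian variables by adding and subtracting half the sum of their squares. Then (\ref{lap}) applies, with $G_h=G+\rho_h$ and a nonvanishing Jacobian $J$. This proves (\ref{jump}).

\subsection{Lower bound on the angle}

Suppose that $\limsup|\arg E_j|<\Theta$. For some small $\varepsilon>0$ and all but finitely many $j$, we then have $\re(tE_j)\geq c|t|\re E_j$ whenever $|\arg t|\leq\varphi_*+2\varepsilon$. By (\ref{trace}), $Z(t)$ is analytic in this sector, and it is $O(|t|^{-3})$ as $t\to0$. It continues $Z_0$. Hence $\Psi=t^3(Z-Z_1)$ is bounded and analytic for small $|t|$ in
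\[
2\pi/\kappa-\varphi_*+\varepsilon\leq\arg t\leq\varphi_*+2\varepsilon .
\]
This sector has opening $\varpi=(m-1)\pi/\kappa+\varepsilon$ and contains the ray $\arg t=\pi/\kappa$ in its interior.

A suitable rotation of $t^{-\pi/\varpi}$ gives a variable $u$ in which $\Psi$ is bounded and analytic on a half-plane $\re u\geq u_0$. By (\ref{jump}), $|\Psi|\leq\exp(-c|u|^b)$ far out on an interior ray, where $b=\varpi\kappa/[(m-1)\pi]>1$.

The ray cuts the half-plane into two sectors of opening less than $\pi$. For any $A>0$, the function $\Psi e^{A(u-u_0)}$ is bounded on their edges, so it is bounded on the half-plane by the Phragm\'en-Lindel\"of principle. It is then bounded by its supremum on $\re u=u_0$, which does not depend on $A$. Letting $A\to\infty$ gives $\Psi\equiv0$. But (\ref{jump}) shows that $\Psi$ is nonzero for small $|t|$ on the ray. This contradiction proves (\ref{angle}).

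Finally, an eigenfunction with nonreal $E$ is multiplied by $e^{-iEt}$ under time evolution, so no positive norm of it is conserved. This completes the proof of (II).

\section{Discussion}

The interacting Pais-Uhlenbeck model behaves as an effective theory. At weak coupling and away from resonances it has an exactly invariant space of low-lying states that is free of ghosts. For the quartic interaction and the frequency ratios described in Sec.~\ref{s23}, this space contains at least of order $\lambda^{-2/3}$ levels. Yet for every $\lambda>0$ the spectrum eventually spreads into the complex plane, with asymptotic half-angle $2\pi/7$. This angle is independent of the coupling, the frequencies, and the lower-order terms in the potential. Among confining even polynomial potentials, only a quadratic one can give an entirely real spectrum.

The closest earlier results to (I) concern individual levels or bounded perturbations of self-adjoint oscillators \cite{CGS1,CGS2}. Statement (I) adds a bound that is uniform in the energy, for an unbounded perturbation of a nonnormal operator. The closest result to (II) is that of Eremenko and Gabrielov \cite{EG}, who found the limiting arguments of nonreal eigenvalues for one-dimensional $\cP\cT$-symmetric potentials by the methods of ordinary differential equations. The trace argument used here requires no separation of variables.

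Several questions remain. We do not claim that the exponent of the cutoff in (I) is optimal, and (II) does not locate the first complex pair. If $\omega_1/\omega_2$ is a ratio of two odd integers, (I) applies only for $\Lambda$ small enough that $\Delta(\Lambda)>0$. We have not treated potentials that are unbounded below, interactions containing derivatives, or field theories. Still, (II) shows that a real free spectrum and arbitrarily weak coupling do not guarantee a $\cC$ operator on the full state space. Its existence in higher-derivative gravity will therefore need a separate argument, and (I) suggests that the low-energy sector is the place to look for it.

\end{document}
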